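\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MEAS}{\mathtt{MEASURE}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\title{Invariant measures help to solve local problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
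\maketitle

\begin{abstract}
We show that on every countable group containing a non-abelian free group, some locally checkable labelling problem can be solved measurably on all free probability-measure-preserving actions, but not on all free actions preserving an infinite measure. This answers a question of Berlow, Bernshteyn, Lyons and Weilacher. The proof turns both the presence and the absence of expansion into structures that can be checked locally.

We also construct a problem that can be solved measurably whenever a finite or $\sigma$-finite measure is preserved, but not for all quasi-invariant measures.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group. A \emph{locally checkable labelling problem}, or \emph{LCL}, on $\Gamma$ is given by a finite set of labels and a list of the patterns allowed on a fixed finite window. Proper colourings and perfect matchings of a Cayley graph are typical examples. When $\Gamma$ acts freely on a measure space, one looks for a measurable labelling that obeys the rule on every orbit. Our main result says that it matters whether the action is probability-measure-preserving (p.m.p.).

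\begin{theorem}\label{thm:pmp}
Let $\Gamma$ be a countable group containing a non-abelian free group. There is an LCL on $\Gamma$ that has a measurable solution on every free p.m.p.\ action of $\Gamma$, but has none on some free action of $\Gamma$ preserving an infinite $\sigma$-finite measure.
\end{theorem}

Section~\ref{sec:basics} contains the formal definitions. The class $\MEAS(\Gamma)$ consists of the LCLs that can be solved measurably on every free Borel action with respect to every Borel probability measure. The class $\MEAS_{\mathrm{pmp}}(\Gamma)$ is defined in the same way using only invariant probability measures. Berlow, Bernshteyn, Lyons and Weilacher \cite[Question~6.10]{BBLW} asked whether the two classes can differ. Greb\'ik and Vidny\'anszky \cite[Problem~9.6]{GV} repeat the question as that of whether the mass transport principle gives any advantage in solving LCLs. Every $\sigma$-finite measure is equivalent to a probability measure, so Theorem~\ref{thm:pmp} shows that the classes do differ, already for the free group of rank two.

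Earlier results pointed towards equality. The two classes coincide for $\Z$ by the classification of Greb\'ik and Rozho\v{n} \cite{GR}. The measurable Vizing theorem was proved for invariant measures by Greb\'ik and Pikhurko \cite{GP}, and later for all measures by Greb\'ik \cite{Grebik}. Bernshteyn, Bowen and Weilacher \cite{BBW} recently removed the invariance assumption from the matching theorem for unbalanced bipartite graphs. The known separations of related classes, such as those in \cite{BCGGRV,Kun,BBLW}, do not compare invariant with non-invariant measures. Notice that all orbits of all free actions look alike, so no local pattern in the underlying graph can reveal that the measure is not invariant.

The bad action in Theorem~\ref{thm:pmp} still preserves a measure, and one might suspect that only the finiteness of the measure matters. Our second result shows that invariance helps too. Write $\MEAS_\sigma(\Gamma)$ for the class of LCLs that can be solved measurably on every free action preserving a $\sigma$-finite measure, finite or not.

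\begin{theorem}\label{thm:sigma}
Let $\Gamma$ be a countable group containing a non-abelian free group. Some problem in $\MEAS_\sigma(\Gamma)$ has no measurable solution on a free action of $\Gamma$ with a quasi-invariant probability measure. Consequently
\[
\MEAS(\Gamma)\subsetneq\MEAS_\sigma(\Gamma)\subsetneq\MEAS_{\mathrm{pmp}}(\Gamma).
\]
\end{theorem}

The separation can also be stated for graphs without any edge labels. Recall that a \emph{graphing} is a bounded-degree Borel graph with an invariant probability measure.

\begin{corollary}\label{cor:tree}
There are a tree $\mathcal T$ of maximum degree $6$ and an LCL on unlabelled graphs with the following property. The LCL has a measurable solution on every graphing whose components are isomorphic to $\mathcal T$, but not on every Borel graph with such components and an arbitrary probability measure.
\end{corollary}

The proof of Theorem~\ref{thm:pmp} has two ingredients. The first is a dichotomy for p.m.p.\ actions of the free group $F=\langle a,b\rangle$. If an ergodic action expands well, then it has a measurable perfect matching by the method of Lyons and Nazarov \cite{LN}. Otherwise it contains two disjoint \emph{cores} of positive measure. Being a core is a local condition, and the Bernoulli shift does not have room for two of them.

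The second ingredient is Poincar\'e recurrence for a third generator $t$. Our LCL asks for a matching on the $F$-orbits. Each uncovered vertex sends out tokens, which double at every $t$-step until they reach an $F$-orbit with two cores. In a p.m.p.\ action, uncovered vertices are needed only on orbits with two cores, and by recurrence the tokens can find such an orbit again. The bad action is a chain of p.m.p.\ actions of $F$, shifted by $t$. One of them has no perfect matching, which we arrange by adapting a construction of Kun \cite{Kun}. All the others are Bernoulli shifts, so the tokens double until there is no room for them.

Section~\ref{sec:cores} establishes the dichotomy, and Section~\ref{sec:sparse} shows how to keep the uncovered vertices sparse. The tools for building the bad actions are in Section~\ref{sec:actions}. Theorem~\ref{thm:pmp} and Corollary~\ref{cor:tree} are proved in Section~\ref{sec:pmp}, and Theorem~\ref{thm:sigma} in Section~\ref{sec:sigma}. We close with some questions in Section~\ref{sec:questions}.

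\section{Notation and basics}\label{sec:basics}

\subsection{Local problems}

All actions are Borel actions of countable groups on standard Borel spaces, and all measures are non-zero $\sigma$-finite Borel measures. An action is \emph{nonsingular}, and its measure is \emph{quasi-invariant}, if translates of null sets are null.

\begin{defi}
An \emph{LCL} on $\Gamma$ is a triple $\Pi=(W,\Lambda,\mathcal A)$, where $W\subseteq\Gamma$ and $\Lambda$ are finite and $\mathcal A\subseteq\Lambda^W$. A \emph{solution} on an action $\Gamma\curvearrowright X$ is a map $\ell\colon X\to\Lambda$ such that $(\ell(wx))_{w\in W}\in\mathcal A$ for all $x\in X$.
\end{defi}

\begin{remark}
For a free nonsingular action, a measurable solution exists if and only if there is a Borel solution on an invariant conull Borel set. Indeed, the labelling of one good orbit can be copied to each remaining orbit by the axiom of choice. We will therefore discard invariant null sets freely.
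\end{remark}

Suppose $\Gamma$ is finitely generated and $\Pi_1,\dots,\Pi_k$ are LCLs on it. Their \emph{disjunction} $\Pi_1\vee\dots\vee\Pi_k$ uses the disjoint union of the label sets. It requires that the labels of $x$ and $sx$ belong to the same $\Pi_i$ for each generator $s$, and that the constraint of this $\Pi_i$ holds at $x$. A solution thus amounts to a partition of $X$ into invariant sets $X_1,\dots,X_k$, together with a solution of $\Pi_i$ on each $X_i$.

An LCL on a subgroup $H\le\Gamma$ is also an LCL on $\Gamma$.

\begin{lemma}\label{lem:subgroup}
If the conclusion of Theorem~\ref{thm:pmp} or Theorem~\ref{thm:sigma} holds for a subgroup $H\le\Gamma$, then it holds for $\Gamma$.
\end{lemma}

\begin{proof}
The positive statements follow by restricting a given action of $\Gamma$ to $H$. For the negative ones, let $H\curvearrowright(X,\mu)$ be free and nonsingular, with no measurable solution. Consider the induced action of $\Gamma$ on $\Gamma\times_HX\cong(\Gamma/H)\times X$, with the product of the counting measure and $\mu$. It is free and nonsingular, and it preserves the measure if $H$ preserves $\mu$. It contains $X$ as an $H$-invariant subset, so it has no measurable solution. Passing to an equivalent probability measure does not affect this.
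\end{proof}

A non-abelian free group contains free groups of all finite ranks. It is therefore enough to prove each theorem for one of them; we will use ranks $3$ and $5$.

\subsection{Graphs and flows}

Let the free group $F=\langle a,b\rangle$ act freely on $X$. The edges $\{x,ax\}$ and $\{x,bx\}$ form a $4$-regular forest $\G_F$ on $X$. We write $N(A)$ for the set of neighbours of points of $A$, and $A^c$ for $X\setminus A$.

An \emph{$F$-flow} is a pair $f=(f_a,f_b)$ of functions $X\to\Z$, where $f_s(x)$ is the amount sent from $x$ to $sx$. It is \emph{bounded by $k$} if $|f_a|,|f_b|\le k$. Its divergence is
\[
\dv f(x)=\sum_{s\in\{a,b\}}\big(f_s(x)-f_s(s^{-1}x)\big).
\]
If $f$ is bounded and Borel, and $\nu$ is a finite $F$-invariant measure, then
\begin{equation}\label{eq:div}
\int\dv f\,d\nu=0.
\end{equation}

The Markov operator of $\G_F$ and the power of it that we need are
\[
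Qh(x)=\tfrac14\big(h(ax)+h(a^{-1}x)+h(bx)+h(b^{-1}x)\big),\qquad P=Q^{20}.
\]
Given an $F$-invariant measure $\mu$, put
\[
e(A,B)=\int\1_A\,P\1_B\,d\mu,\qquad \partial A=e(A,A^c).
\]
Then $e(A,B)=e(B,A)$ and $e(A,X)=\mu(A)$. In particular $\partial A=\partial(A^c)$.

\subsection{Standard facts}

Besides the ergodic decomposition theorem, we use the following results.

\begin{enumerate}[(F1)]
\item\label{f:colour} A Borel graph of bounded degree has a proper Borel colouring with finitely many colours \cite{KST}.
\item\label{f:marker} A countable Borel equivalence relation with infinite classes has a decreasing sequence of Borel sets that meet every class and have empty intersection. This is the marker lemma; see \cite{KM}.
\item\label{f:bernoulli} The Bernoulli shift $F\curvearrowright[0,1]^F$ is free off a null set, and every non-trivial element acts in a mixing way. The representation on the mean-zero functions $L^2_0$ is a multiple of the regular representation. By Kesten's theorem \cite{Kesten}, $Q$ has norm $\sqrt3/2$ on $L^2_0$. Hence $P$ has norm $(3/4)^{10}<1/12$ there.
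\item\label{f:generic} Let $\lambda$ be Lebesgue measure, and give $\Aut([0,1],\lambda)$ the weak topology, which is Polish. The pairs in $\Aut([0,1],\lambda)^2$ that define an essentially free action of $F$ form a dense $G_\delta$ set. This is due to Glasner and King; see \cite[Section~10]{Kechris}.
\end{enumerate}

\section{Cores and perfect matchings}\label{sec:cores}

Throughout this section, $F$ acts freely on $X$.

\begin{defi}
For $R\subseteq X$ let $S(R)=\{x: P\1_R(x)\ge 2/3\}$. We call $R$ an \emph{$F$-core}, or just a \emph{core}, if $P\1_{S(R)}\ge1/4$ at every point of $R$.
\end{defi}

This condition can be checked in the balls of radius $40$ of $\G_F$. In particular, a set is a core if and only if its intersection with each orbit is one. Every $F$-invariant set is a core, including the empty set. The goal of the section is the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
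Suppose $F$ preserves a probability measure $\mu$ on $X$. There is an $F$-invariant Borel set $Z$ such that
\begin{enumerate}[(i)]
\item there are disjoint Borel cores $R_1,R_2\subseteq Z$, each meeting every $F$-orbit in $Z$;
\item $\G_F$ has a Borel matching that covers almost every point of $Z^c$ and no point of $Z$.
\end{enumerate}
\end{proposition}

The constants in the definition are chosen so that the next two lemmas both hold.

\begin{lemma}\label{lem:onecore}
In the Bernoulli shift of $F$, every Borel core is either null or has measure greater than $1/2$.
\end{lemma}

\begin{proof}
Let $R$ be a core with $\mu(R)>0$, and let $S=S(R)$. We have $\mu(R)/4\le e(R,S)\le\mu(S)$, so $0<\mu(R)\le4\mu(S)$. If $\rho<1/12$ is the norm in \ref{f:bernoulli}, then
\[
\tfrac23\mu(S)\le e(R,S)\le\mu(R)\mu(S)+\rho\sqrt{\mu(R)\mu(S)}\le\mu(S)\big(\mu(R)+2\rho\big).
\]
Therefore $\mu(R)\ge 2/3-2\rho>1/2$.
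\end{proof}

\begin{lemma}\label{lem:peel}
Every Borel set $A$ contains a Borel core $A^\circ$ such that, for every $F$-invariant $\sigma$-finite measure $\mu$,
\[
\mu(A\setminus A^\circ)\le12\,\partial A.
\]
\end{lemma}

\begin{proof}
Put $A_0=S_0=A$ and
\[
A_{k+1}=\{x\in A_k:P\1_{S_k}(x)\ge\tfrac14\},\qquad
S_{k+1}=\{x\in S_k:P\1_{A_k}(x)\ge\tfrac23\}.
\]
Let $A^\circ=\bigcap_kA_k$ and $S_\infty=\bigcap_kS_k$. Since $P$ has finite range, $S_\infty\subseteq S(A^\circ)$ and $P\1_{S_\infty}\ge1/4$ on $A^\circ$. So $A^\circ$ is a core.

We may assume $\partial A<\infty$. Fix $n$, and write $A'=A\setminus A_n$, $S'=A\setminus S_n$ and $m=\max\{\mu(A'),\mu(S')\}$. The set $B=\{x\in A:P\1_{A^c}(x)>0\}$ has measure at most $4^{20}\partial A$. A point removed at some step either lies in $B$, or is within distance $20$ of a point removed earlier. Hence $m<\infty$.

Regard $e$ as a measure on $X\times X$, and let $w$ be the measure of $(A\times A)\setminus(A_n\times S_n)$. This set contains $A'\times A$ and $A\times S'$, so $w\ge m-\partial A$. On the other hand, sorting the pairs by the step at which they are removed gives
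\[
w\le\sum_{k<n}\Big(e(A_k\setminus A_{k+1},S_k)+e(A_k,S_k\setminus S_{k+1})\Big)
\le\tfrac14\mu(A')+\tfrac23\mu(S')\le\tfrac{11}{12}m.
\]
Thus $m\le12\,\partial A$. Now let $n\to\infty$.
\end{proof}

The next lemma is the matching theorem of Lyons and Nazarov \cite{LN}, with augmenting paths removed as by Elek and Lippner \cite{EL}. We include the proof because we need one matching that works for many measures at once.

\begin{lemma}\label{lem:LN}
There is a Borel matching $M$ in $\G_F$ with the following property. Let $\nu$ be an $F$-invariant probability measure. If for some $\kappa>1$ we have $\nu(N(A))\ge\kappa\nu(A)$ whenever $\nu(A)\le1/2$, then $M$ covers $\nu$-almost every point.
\end{lemma}

\begin{proof}
Let $M_0=\emptyset$. To obtain $M_j$ from $M_{j-1}$, use \ref{f:colour} to colour the paths of length at most $4j+1$ with finitely many colours, so that intersecting paths have different colours. Go through the colours cyclically, infinitely many times, and at each turn flip all augmenting paths of the current colour. Covered vertices stay covered, so each path is flipped at most once. The limit $M_j$ therefore exists, and it has no augmenting path of length at most $4j+1$. Let $M$ consist of the edges that lie in $M_j$ for all large $j$.

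Let $U_j$ be the set of vertices not covered by $M_j$. We claim that $\nu(U_j)\le\kappa^{-j}$. Let $A_i$ be the set of endpoints of $M_j$-alternating paths of even length at most $2i$ that start in $U_j$; in particular $A_0=U_j$. An alternating walk never backtracks, so in a forest it is a path.

Suppose that $i\le j$ and that $x,y\in A_i$ are adjacent. If $xy\notin M_j$, then the paths to $x$ and $y$, joined by $xy$, form an augmenting path. If $xy\in M_j$, then both paths end with this edge, and overlapping them along it gives an augmenting path. In both cases the length is at most $4i+1$, which is impossible. So $A_i$ is independent, and $\nu(A_i)\le1/2$ because $A_i\cap aA_i=\emptyset$. Moreover, each vertex of $N(A_i)$ lies outside $U_j$, and its partner lies in $A_{i+1}$. Hence $\nu(A_{i+1})\ge\nu(N(A_i))\ge\kappa\nu(A_i)$, and the claim follows.

Every path flipped in passing from $M_{j-1}$ to $M_j$ uses up two vertices of $U_{j-1}$. The vertices on these paths thus have measure at most $(2j+1)\kappa^{1-j}$. By the Borel--Cantelli lemma, almost every vertex is eventually covered by an edge that never changes again.
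\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Let $B_1,B_2,\dots$ be a countable algebra of sets that generates the Borel $\sigma$-algebra. Let $Z$ be the union of the orbits that meet both $B_j^\circ$ and $(B_j^c)^\circ$ for some $j$. On each such orbit take the least such $j$, and let $R_1$ and $R_2$ agree there with these two cores. This gives (i).

Let $\nu$ be an ergodic invariant probability measure with $\nu(Z)=0$. We claim that, with respect to $\nu$, every Borel set $A$ satisfies
\begin{equation}\label{eq:cheeger}
\partial A\ge\tfrac1{12}\min\{\nu(A),\nu(A^c)\}.
\end{equation}
By approximation it suffices to consider $A=B_j$. If \eqref{eq:cheeger} failed, both $B_j^\circ$ and $(B_j^c)^\circ$ would have positive measure by Lemma~\ref{lem:peel}. Ergodicity would then give $\nu(Z)=1$.

Now let $0<\nu(A)\le1/2$. The operator $Q^2$ is a positive contraction, so $I-Q^{20}\le10(I-Q^2)$. Also, $Q\1_A$ has integral $\nu(A)$ and vanishes outside $N(A)$. By the Cauchy--Schwarz inequality,
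\[
\frac{\nu(A)}{12}\le\partial A\le10\big(\nu(A)-\|Q\1_A\|_2^2\big)\le10\Big(\nu(A)-\frac{\nu(A)^2}{\nu(N(A))}\Big).
\]
That is, $\nu(N(A))\ge\frac{120}{119}\nu(A)$. So the matching of Lemma~\ref{lem:LN} covers $\nu$-almost every point. By ergodic decomposition it covers $\mu$-almost every point of $Z^c$, and its restriction to $Z^c$ gives (ii).
\end{proof}

\section{Matchings with sparse defects}\label{sec:sparse}

On the set $Z$ we will match along $a$-edges and leave some vertices uncovered. Each of these will need a finite piece of the space for itself, with no bound on the size of the piece. The following lemma keeps the pieces apart.

\begin{lemma}\label{lem:sparse}
Let $\Gamma\curvearrowright(X,\mu)$ be free and nonsingular, let $a\in\Gamma$ have infinite order, and let $Z$ be an $a$-invariant Borel set. Let $x\mapsto K_x$ be a Borel map from $Z$ to the finite subsets of $\Gamma$. Then there is a Borel set $D\subseteq Z$ such that
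\begin{enumerate}[(i)]
\item the sets $K_xx$, $x\in D$, are pairwise disjoint;
\item some Borel matching made of edges $\{x,ax\}\subseteq Z$ covers almost every point of $Z\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a probability measure. The dissipative part of $Z$ is a disjoint union $\bigcup_{k\in\Z}a^kV$, and there we match $a^{2k}v$ with $a^{2k+1}v$ for $v\in V$. So assume that $a$ is conservative on $Z$. Then almost every $a$-orbit that meets a given Borel set does so infinitely often in both directions. Write $[B]$ for the union of the $a$-orbits that meet $B$.

By freeness and \ref{f:colour}, we can split $Z$ into countably many Borel sets, on each of which $K_x$ is constant and the sets $K_xx$ are pairwise disjoint. Let $B_1,B_2,\dots$ list each of these sets infinitely often, and let $L_n$ be the value of $K_x$ on $B_n$.

We choose sets $D_n\subseteq B_n$ and numbers $\delta_n>0$ recursively. By \ref{f:marker} and nonsingularity, there is a Borel set $D_n\subseteq B_n$ with $[D_n]=[B_n]$ up to a null set and
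\[
\mu(L_k^{-1}L_nD_n)<2^{-n}\delta_k\qquad\text{for all }k<n.
\]
The set $[D_n]$ is approximated in measure by finitely many translates of $D_n$. So there is $\delta_n>0$ such that $\mu([D_n\setminus C])>\mu([B_n])-2^{-n}$ whenever $\mu(C)<\delta_n$. Define
\[
D=\bigcup_k\Big(D_k\setminus\bigcup_{n>k}L_k^{-1}L_nD_n\Big).
\]
Then (i) holds. The set removed from $D_k$ has measure less than $\delta_k$, so $\mu([B_k]\setminus[D])<2^{-k}$. Each set occurs infinitely often in the list, and hence $[D]=Z$ up to a null set.

Consequently $D$ cuts almost every $a$-orbit in $Z$ into finite intervals, each starting with a point of $D$. Match an interval completely if its size is even, and leave out its first point if its size is odd. This gives (ii).
\end{proof}

\section{Two constructions of actions}\label{sec:actions}

\subsection{An action without a perfect matching}

Kun \cite{Kun} constructed regular acyclic graphings with no measurable perfect matching. His idea is to add a coordinate ranging over a long interval, so that a prescribed function on the edges almost becomes a potential difference. We need such a graphing that comes from an action of $F$, and we obtain it by using the same idea in a Baire category argument.

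\begin{lemma}\label{lem:nomatching}
There is a free p.m.p.\ action of $F$ for which no Borel matching in $\G_F$ covers almost every point.
\end{lemma}

\begin{proof}
Let $Y=[0,1]$. For a pair $(a,b)\in\Aut(Y,\lambda)^2$ and $h\in L^2(Y)$, put
\[
\Delta h=(h+h\circ a,\ h+h\circ b).
\]
We first show that for a comeagre set of pairs, the closure of the range of $\Delta$ contains $L_0^2\oplus L_0^2$. Fix $\varepsilon>0$ and a pair $\psi=(\psi_a,\psi_b)$ of rational-valued simple functions of mean zero. The set of $(a,b)$ for which some $h$ satisfies $\|\Delta h-\psi\|<\varepsilon$ is open. Countably many $\psi$ and $\varepsilon$ suffice, so we only have to show that this set is dense. After scaling, we may assume that $\psi_a$ and $\psi_b$ take integer values in $[-m,m]$.

Fix $(a,b)$ and a finite Borel partition $\mathcal P$ on whose cells $\psi$ is constant. For $n\ge m$ let $I=\{-n,\dots,n\}$, and give $Y\times I$ the product probability measure. For $s\in\{a,b\}$ consider the sets
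\[
L_s=\{(y,k):k<\psi_s(y)-n\},\qquad H_s=\{(y,k):k>\psi_s(y)+n\}.
\]
Their measures are the integrals of the positive and negative parts of $\psi_s$, divided by $2n+1$. These are equal, and their sum is at most $m/(2n+1)$. Outside $L_s\cup H_s$ define
\[
s'(y,k)=(sy,\ \psi_s(y)-k).
\]
This is a measure-preserving bijection onto the complement of $(s\times\mathrm{id})(L_s\cup H_s)$. Extend it to an automorphism of $Y\times I$ that maps $L_s$ onto $(s\times\mathrm{id})H_s$ and $H_s$ onto $(s\times\mathrm{id})L_s$.

Let $h(y,k)=k$. Outside $L_s\cup H_s$ we have $h+h\circ s'=\psi_s$. On $L_s\cup H_s$ we have $|h+h\circ s'|\le m$, since $s'$ maps these points to the opposite end of $I$. So $\|h+h\circ s'-\psi_s\|_2^2\le4m^3/(2n+1)$.

Identify $Y\times I$ with $Y$ by a measure isomorphism taking $A\times I$ to $A$ for each $A\in\mathcal P$. This leaves $\psi$ unchanged, and
\[
|\lambda(s'A\cap B)-\lambda(sA\cap B)|\le\frac m{2n+1}\qquad\text{for }A,B\in\mathcal P.
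\]
Taking $\mathcal P$ fine and then $n$ large puts $(a',b')$ in any given neighbourhood of $(a,b)$. This proves density.

By \ref{f:generic}, there is a free action for which the closure of the range of $\Delta$ contains $L^2_0\oplus L^2_0$. Suppose a Borel matching $M$ covers almost every point. Let $\varphi_s$ be the indicator of $\{y:\{y,sy\}\in M\}$, so that
\begin{equation}\label{eq:pm}
\sum_{s\in\{a,b\}}(\varphi_s+\varphi_s\circ s^{-1})=1\quad\text{almost everywhere.}
\end{equation}
The functions $\varphi_s^0=\varphi_s-\int\varphi_s\,d\lambda$ satisfy the same equation with right-hand side $0$. This says that $(\varphi_a^0,\varphi_b^0)\in L^2_0\oplus L^2_0$ is orthogonal to the range of $\Delta$, so it vanishes. Then $\varphi_a$ and $\varphi_b$ are constant, and the left-hand side of \eqref{eq:pm} is an even integer. This is a contradiction.
\end{proof}

\subsection{Free products of actions}

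For p.m.p.\ actions, the next lemma goes back to T\"ornquist \cite{Tornquist}. We also need it for nonsingular actions. The proof reveals a random permutation one point at a time, as in Ab\'ert's work \cite{Abert}.

\begin{lemma}\label{lem:free}
Let countable groups $G$ and $U$ act freely and nonsingularly on an atomless standard probability space $(X,\nu)$. There is $T\in\Aut(X,\nu)$ such that the actions of $G$ and $TUT^{-1}$ generate an action of $G*U$ that is free off a null set.
\end{lemma}

\begin{proof}
Identify $(X,\nu)$ with $\{0,1\}^\N$ and its uniform measure. Let $T$ be a Haar-random automorphism of the rooted binary tree, acting on the boundary $X$. It preserves $\nu$. Given the values of $T$ at finitely many points, its value at any other point is uniform on a cylinder set, and hence has an atomless distribution. The same is true of $T^{-1}$.

Let $L$ be the countable group generated by the two original actions. Up to conjugacy, a non-trivial element of $G*U$ either lies in a factor, or acts as
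\[
w=g_nTu_nT^{-1}\cdots g_1Tu_1T^{-1}
\]
with non-trivial $g_i\in G$ and $u_i\in U$. Fix $x$, and compute $wx$ from right to left, revealing values of $T^{\pm1}$ only when they are needed. We claim that almost surely, each application of $T^{\pm1}$ lands in an $L$-orbit that has not been visited before. This holds for the first application. After a landing in a new orbit, the next letter $u_i$ or $g_i$ moves us to a different point of that orbit, where neither $T$ nor $T^{-1}$ has been revealed. So the next landing point has an atomless conditional distribution, and it avoids the countable set formed by the visited orbits.

In particular $wx\ne x$ almost surely. By Fubini's theorem, for almost every $T$ each of the countably many $w$ has a null set of fixed points.
\end{proof}

\section{Finite and infinite invariant measures}\label{sec:pmp}

In this section we work with the free group $\langle a,b,t\rangle=F*\langle t\rangle$.

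\begin{defi}
A solution of the problem $\Pi$ consists of a matching $M$ in $\G_F$, sets $E,R_1,R_2\subseteq X$, and $F$-flows $f_1,f_2$ bounded by $2$, such that
\begin{enumerate}[(P1)]
\item\label{p:cover} every point not covered by $M$ lies in $E$;
\item\label{p:cores} $R_1$ and $R_2$ are disjoint $F$-cores;
\item\label{p:flow} for $i=1,2$ we have $\dv f_i\ge2\cdot\1_{tE}-\1_E$ at every point outside $R_i$.
\end{enumerate}
\end{defi}

The data take finitely many values at each point and the conditions are local, so $\Pi$ is an LCL. Informally, each point $x\in E$ puts two tokens on $tx$. The flow $f_i$ moves the tokens within their $F$-orbit. They are collected by the points of $E$, which take at most one each, or by the points of $R_i$.

\begin{proposition}\label{prop:solvable}
The problem $\Pi$ has a measurable solution on every free p.m.p.\ action of $F*\langle t\rangle$.
\end{proposition}

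\begin{proof}
Take $Z,R_1,R_2$ and the matching on $Z^c$ from Proposition~\ref{prop:dichotomy}. Define $F$-invariant sets by
\[
Z_0=Z,\qquad Z_{k+1}=Z_k\cup Ft^{-1}Z_k.
\]
After discarding an invariant null set, we may assume two things. First, by Poincar\'e recurrence, every $x\in Z$ has $t^nx\in Z$ for some $n\ge1$, and so $tx\in Z_{n-1}$. Second, an $F$-orbit that meets some $t^{-1}Z_k$ contains at least two of its points. Indeed, a Borel set meeting each $F$-orbit at most once has infinitely many disjoint translates, and so it is null.

For $x\in X$ let $C(x)=\bigcup_{n\ge1}(Ft)^nx$. Distinct sequences $(g_1,\dots,g_n)$ in $F$ give distinct elements $g_nt\cdots g_1t$, and the action is free. It follows that $x\notin C(x)$. It also follows that for distinct $y,z\in Ftx$, the sets $Ftx$, $C(y)$ and $C(z)$ are pairwise disjoint subsets of $C(x)$.

A \emph{relay from $x$} consists of a finite set $E^x$ with $x\in E^x\subseteq\{x\}\cup C(x)$, and two $F$-flows $f_1^x,f_2^x$ bounded by $2$ and supported on finitely many edges inside $C(x)$, such that
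\begin{equation}\label{eq:relay}
\dv f_i^x=2\cdot\1_{tE^x}-\1_{E^x\setminus\{x\}}\qquad\text{outside }R_i.
\end{equation}
We show by induction on $k$ that there is a relay from $x$ whenever $tx\in Z_k$. If $tx\in Z_0$, let $E^x=\{x\}$, and let $f_i^x$ send two units along a path from $tx$ to a point of $R_i$.

If $tx\in Z_{k+1}\setminus Z_k$, then the orbit $Ftx$ contains distinct points $y,z$ with $ty,tz\in Z_k$. Take relays from $y$ and $z$, and let $E^x=\{x\}\cup E^y\cup E^z$. Let $f^x_i$ be the sum of $f_i^y$, $f_i^z$, and the unit flows along the paths from $tx$ to $y$ and from $tx$ to $z$. By the disjointness noted above, $f^x_i$ is bounded by $2$ and the union defining $E^x$ is disjoint. The two paths contribute $2\cdot\1_{\{tx\}}-\1_{\{y,z\}}$ to the divergence, so \eqref{eq:relay} holds.

In particular, there is a relay from every $x\in Z$. A relay is described by finitely many group elements and integers, so we can choose the first one in a fixed enumeration, and this choice is Borel. Let $K_x$ be the finite set of group elements for which $K_xx$ consists of $E^x$, $tE^x$ and the endpoints of the edges used by $f^x_1$ and $f^x_2$.

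Lemma~\ref{lem:sparse} gives a set $D\subseteq Z$ and a matching on $Z$. Let $M$ be the union of this matching and the one on $Z^c$, and put
\[
E=\bigcup_{x\in D}E^x,\qquad f_i=\sum_{x\in D}f_i^x.
\]
Almost every uncovered point lies in $D\subseteq E$, so \ref{p:cover} holds almost everywhere. Condition \ref{p:cores} holds by the choice of the $R_i$. The relays from the points of $D$ are disjoint, so the $f_i$ are bounded by $2$, and adding up \eqref{eq:relay} gives \ref{p:flow}.
\end{proof}

\begin{proposition}\label{prop:unsolvable}
There is a free action of $F*\langle t\rangle$ that preserves an infinite atomless $\sigma$-finite measure and has no measurable solution of $\Pi$.
\end{proposition}

\begin{proof}
Let $\alpha_0$ be the action of $F$ on $(Y,\lambda)$ from Lemma~\ref{lem:nomatching}. Go through the integers $n\neq0$ in some order and apply Lemma~\ref{lem:free} at each step. We obtain p.m.p.\ actions $\alpha_n$ of $F$ on $Y$, isomorphic to the Bernoulli shift for $n\ne0$, which together generate a free action of the free product of $\Z$ copies of $F$. Here we have discarded a null set.

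Let $X=Y\times\Z$, with the product $\mu$ of $\lambda$ and the counting measure. Define
\[
g(y,n)=(\alpha_n(g)y,\,n)\quad(g\in F),\qquad t(y,n)=(y,n+1).
\]
This action preserves $\mu$. An element with a fixed point has exponent sum zero in $t$, so it lies in the free product of the subgroups $t^{-k}Ft^k$. On the level $Y_n=Y\times\{n\}$ these subgroups act through the $\alpha_{n+k}$. Hence the action is free.

Suppose that $\Pi$ has a measurable solution, and write $p_n=\mu(E\cap Y_n)$. The choice of $\alpha_0$ and \ref{p:cover} give $p_0>0$. Let $n\ge1$. By \ref{p:cores} and Lemma~\ref{lem:onecore}, one of $R_1\cap Y_n$ and $R_2\cap Y_n$ is null. Integrating the corresponding inequality \ref{p:flow} over $Y_n$ and using \eqref{eq:div}, we get
\[
0\ge2p_{n-1}-p_n.
\]
So $p_n\ge2^np_0$ for all $n\ge0$, which contradicts $p_n\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmp}]
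Combine Propositions~\ref{prop:solvable} and~\ref{prop:unsolvable} with Lemma~\ref{lem:subgroup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Write $s_1,s_2,s_3$ for $a,b,t$. In their Cayley tree, replace each edge from $x$ to $s_ix$ by a path $x,p,q,s_ix$. Then attach $i$ leaves to $p$ and four leaves to $q$. Call the resulting tree $\mathcal T$. The original vertices are those that are neither leaves nor adjacent to a leaf, and the maps $s_i$ can be read off locally. So $\Pi$, imposed on the original vertices, is an LCL on unlabelled graphs.

In a graphing with components isomorphic to $\mathcal T$, the original vertices have positive measure and carry a free measure-preserving action. Proposition~\ref{prop:solvable} then gives a solution. Performing the same replacement on the action of Proposition~\ref{prop:unsolvable}, with an equivalent probability measure on the original vertices, gives a graph without a measurable solution.
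\end{proof}

\section{Actions without an invariant measure}\label{sec:sigma}

We now add two more generators. Let $U=\langle c,d\rangle$ be free of rank two, and let $\Gamma=F*\langle t\rangle*U$. The notions of $U$-flow and $U$-core are defined as for $F$, and in this section $\partial A$ and $A^\circ$ refer to $U$. Put $W=\{1,a^{\pm1},b^{\pm1},t^{\pm1}\}$.

We extend $\Pi$ by two alternatives. They cover the actions in which $U$ fails to act ergodically with a finite invariant measure. The first asks for a Ponzi scheme in the sense of Block and Weinberger \cite{BW}.

\begin{defi}
A solution of $\Pi_1$ is a $U$-flow $f$ bounded by $180$ with $\dv f\ge1$ everywhere.

A solution of $\Pi_2$ consists of a matching $M$ made of edges $\{x,cx\}$, disjoint $U$-cores $R_1,R_2$, and $U$-flows $f_1,f_2$ bounded by $1$, subject to the following condition. For $i=1,2$ and $x\notin WR_i$, we have $\dv f_i(x)\ge0$, and $\dv f_i(x)\ge1$ if $x$ is not covered by $M$.

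Finally, let $\Pi'=\Pi\vee\Pi_1\vee\Pi_2$.
\end{defi}

In the next two lemmas, $\Gamma$ acts freely on $X$ and preserves a $\sigma$-finite measure $\mu$.

\begin{lemma}\label{lem:ponzi}
If $\partial A\ge\mu(A)/12$ for every Borel set $A$ of finite measure, then $\Pi_1$ has a measurable solution.
\end{lemma}

\begin{proof}
A walk of $20$ steps that leaves $A$ must cross from $A$ to $A^c$ at some step. So if $\mu(A)<\infty$, then
\[
\mu(A)\le12\,\partial A\le60\sum_{s\in\{c,d\}}\mu(A\,\triangle\,sA).
\]
Integrating this over the level sets of $|h|$, we get $\|h\|_1\le60\sum_s\|h-h\circ s\|_1$ for all $h\in L^1(\mu)$. Hence
\[
(h-h\circ c,\ h-h\circ d)\mapsto\int h\,d\mu
\]
is a well-defined functional of norm at most $60$ on a subspace of $L^1\oplus L^1$. By the Hahn--Banach theorem, there are Borel functions $\varphi_c,\varphi_d$ with values in $[-60,60]$ such that $\int h\,d\mu=\sum_s\int\varphi_s\,(h-h\circ s)\,d\mu$ for all $h\in L^1$. This means that $\sum_s(\varphi_s-\varphi_s\circ s^{-1})=1$ almost everywhere. The flow $f_s=\lfloor3\varphi_s\rfloor$ is bounded by $180$ and has divergence at least $3-2=1$.
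\end{proof}

\begin{lemma}\label{lem:twocores}
Suppose that $R_1,R_2$ are disjoint Borel $U$-cores, and that every $U$-orbit meets both $WR_1$ and $WR_2$. Then $\Pi_2$ has a measurable solution.
\end{lemma}

\begin{proof}
For each $x$ and $i=1,2$, choose in a Borel way a path in $\G_U$ from $x$ to $WR_i$. Let $K_xx$ be the set of vertices of the two paths. Apply Lemma~\ref{lem:sparse} with $Z=X$ and with $c$ in place of $a$, and let $M$ be the resulting matching. Let $f_i$ send one unit along the $i$-th path of each $x\in D$. These paths are disjoint, so $f_i$ is bounded by $1$. Outside $WR_i$ we have $\dv f_i=\1_D$, and almost every uncovered point lies in $D$.
\end{proof}

\begin{proposition}\label{prop:sigma}
The problem $\Pi'$ belongs to $\MEAS_\sigma(\Gamma)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ act freely and preserve the $\sigma$-finite measure $\mu$. The invariant Borel sets on which $\Pi'$ has a Borel solution are closed under countable unions, so there is a largest one up to null sets. By passing to its complement, we see that it is enough to find a solution on some invariant set of positive measure. We distinguish three cases.

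\smallskip
\emph{Case 1: some $\Gamma$-invariant Borel set has finite positive measure.} Then $\Pi$ can be solved on it by Proposition~\ref{prop:solvable}.

\smallskip
\emph{Case 2: some $U$-invariant Borel set $A$ has $\mu(\Gamma A\setminus A)>0$.} The invariant set $X'=\Gamma A\cap\Gamma A^c$ has positive measure. For $x\in X'$, consider the words in the generators and their inverses that carry $x$ to the other side of the partition $\{A,A^c\}$. Let $r(x)\ge1$ be the least number of letters from $W\setminus\{1\}$ in such a word. The function $r$ is Borel and $U$-invariant. Put
\[
R_1=\{x\in X'\cap A:r(x)\text{ is odd}\}\cup\{x\in X'\setminus A:r(x)\text{ is even}\},\qquad R_2=X'\setminus R_1.
\]
These sets are $U$-invariant, so they are $U$-cores. From a $U$-orbit with $r=1$, one letter of $W$ leads to a point on the other side, which also has $r=1$. From a $U$-orbit with $r=k\ge2$, one letter of $W$ leads to a point on the same side with $r=k-1$. In both situations we pass from one of $R_1,R_2$ to the other. So every $U$-orbit in $X'$ meets both $WR_1$ and $WR_2$, and Lemma~\ref{lem:twocores} solves $\Pi_2$ on $X'$.

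\smallskip
\emph{Case 3: neither of the above holds.} Then every $U$-invariant Borel set is $\Gamma$-invariant up to a null set, and its measure is $0$ or $\infty$. If the hypothesis of Lemma~\ref{lem:ponzi} holds, then $\Pi_1$ can be solved. Otherwise there is a set $A$ with $12\,\partial A<\mu(A)<\infty$. Let $R_1=A^\circ$ and $R_2=(A^c)^\circ$. By Lemma~\ref{lem:peel}, $R_1$ has positive measure and the complement of $R_2$ has finite measure. The $U$-invariant set $X\setminus UR_2$ is therefore null. Moreover $UR_1$ agrees with $\Gamma R_1$ up to a null set. So almost every $U$-orbit in $\Gamma R_1$ meets both cores, and Lemma~\ref{lem:twocores} solves $\Pi_2$ on $\Gamma R_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
By Lemma~\ref{lem:subgroup} and Proposition~\ref{prop:sigma}, it remains to find a free nonsingular action of $\Gamma$ on which $\Pi'$ has no measurable solution. Start with the action of $F*\langle t\rangle$ on $(X,\mu)$ from Proposition~\ref{prop:unsolvable}, and let $\nu$ be a probability measure equivalent to $\mu$. By Lemma~\ref{lem:free}, we can let $U$ act on $(X,\nu)$ as a Bernoulli shift in such a way that the resulting action of $\Gamma$ is free off a null set. This action is nonsingular.

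Since $U$ is ergodic, a measurable solution of $\Pi'$ would solve a single one of $\Pi$, $\Pi_1$ and $\Pi_2$ almost everywhere. Proposition~\ref{prop:unsolvable} rules out $\Pi$, and \eqref{eq:div} for $U$ and $\nu$ rules out $\Pi_1$.

In a solution of $\Pi_2$, one of the cores $R_i$ is null by Lemma~\ref{lem:onecore}, and then so is $WR_i$. Thus $\dv f_i\ge0$ almost everywhere, and \eqref{eq:div} shows that $M$ covers almost every point. The set $B=\{x:\{x,cx\}\in M\}$ then satisfies $cB=B^c$ up to a null set. So $B$ is $c^2$-invariant and has measure $1/2$, which contradicts \ref{f:bernoulli}.

This proves the first strict inclusion. The second one is Theorem~\ref{thm:pmp}.
\end{proof}

\section{Open questions}\label{sec:questions}

We used free subgroups both to double the tokens and to build the bad actions. In particular, our results say nothing about the grids $\Z^n$, which are the main subject of \cite{BBLW}.

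\begin{question}
Is $\MEAS(\Gamma)\ne\MEAS_{\mathrm{pmp}}(\Gamma)$ for every non-amenable group $\Gamma$?
\end{question}

The shape of the tree in Corollary~\ref{cor:tree} tells the tokens which way to go. The unlabelled regular trees studied in \cite{BCGGRV} provide no such direction.

\begin{question}
Let $\Delta\ge3$. Suppose that an LCL has a measurable solution on every $\Delta$-regular acyclic graphing. Does it have one on every $\Delta$-regular Borel forest with an arbitrary probability measure?
\end{question}

Finally, the problems $\Pi$ and $\Pi'$ were designed for the purpose, and it would be interesting to see the same phenomenon in a classical problem.

\begin{question}
Is there a Cayley graph and a number $k$ for which proper $k$-colouring belongs to $\MEAS_{\mathrm{pmp}}$ but not to $\MEAS$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abert} M.~Ab\'ert. Group laws and free subgroups in topological groups. \emph{Bull. London Math. Soc.} 37 (2005), 525--534.

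\bibitem{BBLW} K.~Berlow, A.~Bernshteyn, C.~Lyons and F.~Weilacher. Separating complexity classes of LCL problems on grids. arXiv:2501.17445.

\bibitem{BBW} A.~Bernshteyn, M.~Bowen and F.~Weilacher. Measurable matchings in unbalanced graphs. arXiv:2606.11558.

\bibitem{BW} J.~Block and S.~Weinberger. Aperiodic tilings, positive scalar curvature, and amenability of spaces. \emph{J. Amer. Math. Soc.} 5 (1992), 907--918.

\bibitem{BCGGRV} S.~Brandt, Y.-J.~Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n} and Z.~Vidny\'anszky. Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics. arXiv:2106.02066.

\bibitem{EL} G.~Elek and G.~Lippner. Borel oracles. An analytical approach to constant-time algorithms. \emph{Proc. Amer. Math. Soc.} 138 (2010), 2939--2947.

\bibitem{Grebik} J.~Greb\'ik. Measurable Vizing's theorem. arXiv:2303.16440.

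\bibitem{GP} J.~Greb\'ik and O.~Pikhurko. Measurable versions of Vizing's theorem. \emph{Adv. Math.} 374 (2020), 107378.

\bibitem{GR} J.~Greb\'ik and V.~Rozho\v{n}. Classification of local problems on paths from the perspective of descriptive combinatorics. arXiv:2103.14112.

\bibitem{GV} J.~Greb\'ik and Z.~Vidny\'anszky. From descriptive to distributed. arXiv:2502.15347.

\bibitem{Kechris} A.~S.~Kechris. \emph{Global Aspects of Ergodic Group Actions}. Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

\bibitem{KM} A.~S.~Kechris and B.~D.~Miller. \emph{Topics in Orbit Equivalence}. Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141 (1999), 1--44.

\bibitem{Kesten} H.~Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.} 92 (1959), 336--354.

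\bibitem{Kun} G.~Kun. The measurable Hall theorem fails for treeings. arXiv:2106.02013.

\bibitem{LN} R.~Lyons and F.~Nazarov. Perfect matchings as IID factors on non-amenable groups. \emph{European J. Combin.} 32 (2011), 1115--1125.

\bibitem{Tornquist} A.~T\"ornquist. Orbit equivalence and actions of $\mathbb F_n$. \emph{J. Symbolic Logic} 71 (2006), 265--282.

\end{thebibliography}

\end{document}
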